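\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem*{problem}{Problem}
\newtheorem*{repspectral}{Theorem \ref{th:spectral}}
\newtheorem*{repfinite}{Theorem \ref{th:finite}}
\newtheorem*{repmain}{Theorem \ref{th:main}}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\NS}{\operatorname{NS}}

\title{On the generalized polygons that embed in complex space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Buekenhout--Lef\`evre theorem classifies the finite generalized quadrangles that are made of full lines of a projective space. We classify, in characteristic zero and dimension at least three, the quadrangles that admit a lax embedding, in which each line need only be contained in a projective line. A finite thick quadrangle of order $(s,t)$ has such an embedding if and only if $s+t\le 6$, so there are exactly five. When planar embeddings are also allowed, we show that a finite thick generalized polygon embedded in characteristic zero has at most $65$ points on a line, so only finitely many occur. Both results rest on a lower bound for the second eigenvalue of a complex point-line configuration, which is proved by scaling the points and comparing two second moments.
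\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite geometry of points and lines in which two points lie on at most one line. It has {\em order} $(s,t)$ if every line has $s+1$ points and every point is on $t+1$ lines, and it is {\em thick} if $s,t\geq 2$. For $n\geq 3$, it is a {\em generalized $n$-gon} if its incidence graph has diameter $n$ and girth $2n$. An {\em embedding of dimension $d$} over a field $\KK$ is an injective map from the points of $\Gamma$ to $\PP^d(\KK)$, with spanning image, that takes each line into a projective line and distinct lines into distinct projective lines. Additional incidences are permitted. In finite geometry these maps are called {\em lax} embeddings. An embedding is {\em full} if it takes each line onto a projective line.

The classical result on embedded quadrangles is the following.
\begin{theorem}[Buekenhout and Lef\`evre~\cite{BL74}]
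A finite thick generalized quadrangle with a full embedding is classical, that is, it comes from a quadric, a Hermitian variety or a symplectic form.
\end{theorem}
Steinbach and Van Maldeghem~\cite{SVM99,SVM00} classified weak embeddings, in which fullness is replaced by a condition on the span of the points collinear with a given point. Thas and Van Maldeghem~\cite{TVM99,TVM01} took up the classification of lax embeddings, working over finite fields. For quadrangles they bound the dimension by five and obtain strong results in dimensions four and five. In dimension three they treat classical quadrangles, leaving aside the symplectic quadrangles $W(s)$ with $s$ odd. One difficulty is that a lax embedding need not remember the characteristic of the quadrangle; see also~\cite{TVM06}. Some small quadrangles even embed in characteristic zero.

\begin{example}[Cubic surfaces]\label{ex:cubic}
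The $45$ tritangent planes and $27$ lines of a smooth complex cubic surface form the quadrangle $H(3,4)$ of order $(4,2)$. Viewing the planes as points of the dual space gives an embedding of dimension three. The dual quadrangle $Q(5,2)$, of order $(2,4)$, has an embedding of dimension five, given by the $27$ minuscule weights of $E_6$ and the $45$ triples of them with sum zero. The quadrangle $W(2)$, of order $(2,2)$, has an embedding of dimension four, given by the $15$ vectors $3(e_i+e_j)-(e_1+\dots+e_6)$ and the $15$ partitions of $\{1,\dots,6\}$ into pairs.
\end{example}

This leads to the characteristic zero case of the classification problem.
\begin{problem}
Which finite thick generalized quadrangles, and more generally which finite thick generalized polygons, can be realized by points and lines in characteristic zero?
\end{problem}
The inequalities of Hirzebruch and Langer~\cite{Lan03} exclude projective planes. They say nothing about large quadrangles, in which most pairs of points are not collinear. In the real plane, a theorem of Solymosi~\cite{Sol06} excludes quadrangles of order $(s,s)$ for sufficiently large $s$, because they attain the Szemer\'edi--Trotter bound without containing a triangle. Hexagons have too few incidences for that argument; see~\cite{MSV19} for what is known about arrangements of large girth. As far as we know, it was open whether infinitely many polygons occur, even over the reals. Our main theorem settles the problem for quadrangles in every dimension $d\geq3$.

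\begin{theorem}\label{th:main}
A finite thick generalized quadrangle of order $(s,t)$ has an embedding of dimension at least three over some field of characteristic zero if and only if $s+t\le 6$. The quadrangles that embed are therefore
\[ W(2),\qquad Q(5,2),\qquad H(3,4),\qquad W(3),\qquad Q(4,3). \]
\end{theorem}
The quadrangle is not assumed to be classical or to have any symmetry. For the symplectic quadrangles of odd order, the theorem says that $W(s)$ embeds in $\PP^3(\CC)$ exactly when $s=3$. The existence of an embedding is a first order statement about the field, so compactness gives the following.
\begin{corollary}
A finite thick generalized quadrangle with $s+t\geq 7$ has embeddings of dimension at least three in only finitely many characteristics.
\end{corollary}

Our second theorem covers all polygons, and includes embeddings in the plane.
\begin{theorem}\label{th:finite}
Let $\Gamma$ be a finite thick generalized $n$-gon of order $(s,t)$ with an embedding in characteristic zero. Then $n\ne 3$, $\min(s,t)\le 9$ and $\max(s,t)\le 64$. In particular, there are finitely many such $\Gamma$. If $n=4$, then $(s,t)$ or $(t,s)$ is one of
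\[ (2,2),\ (2,4),\ (3,3),\ (3,5),\ (3,9),\ (4,4),\ (4,6),\ (4,8),\ (4,11),\ (5,5),\ (5,7). \]
\end{theorem}
This is not a complete classification. The first three orders in the list occur. We do not decide whether the other eight occur in the plane, nor which of the finitely many remaining hexagons and octagons embed. For many of these orders the abstract polygons have not been classified.

Both theorems come from an inequality that holds for every geometry with an order. Let $N$ be the point-line incidence matrix of $\Gamma$, and let $\theta(\Gamma)$ be the second largest eigenvalue, counted with multiplicity, of the stochastic matrix
\[ T=\frac{NN^{\mathsf T}}{(s+1)(t+1)}. \]
\begin{theorem}\label{th:spectral}
If a geometry $\Gamma$ of order $(s,t)$, with $s,t\geq1$, has an embedding of dimension $d\geq 2$ in characteristic zero, then
\[ \theta(\Gamma)\geq \frac{d-1}{2d}. \]
\end{theorem}
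Equality holds for the Hesse configuration ($d=2$), for the $40$ points and $90$ four-point lines of the Witting configuration ($d=3$), for $Q(4,3)$ ($d=4$) and for $Q(5,2)$ ($d=5$). When every two points are collinear, the theorem is the regular case of the inequalities of Langer~\cite{Lan03} and of de Borbon and Panov~\cite{dBP}. Unlike those, it keeps its strength when collinear pairs are rare. For example, the incidence graph of a real or complex $(n_k)$ configuration has second eigenvalue at least $k/2$, and so is never a connected Ramanujan graph for $k\geq 15$.

\paragraph{Organization:} Section~\ref{sec:overview} outlines the argument and the earlier work it uses. Section~\ref{sec:prelims} collects facts on scaling and on generalized polygons. Section~\ref{sec:projections} contains the key lemmas, from which Section~\ref{sec:finite} derives Theorems~\ref{th:spectral} and~\ref{th:finite}. The additional work needed for Theorem~\ref{th:main} is done in Sections~\ref{sec:boundary} and~\ref{sec:existence}, and its proof is assembled in Section~\ref{sec:main}.

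\section{Proof overview}\label{sec:overview}

Collinearity is a linear dependency whose coefficients may have any size. The design matrix method~\cite{BDWY13,DSW14,BDSW19} removes this freedom by scaling, and then compares the trace of a positive semidefinite matrix with its Frobenius norm. We use the version in which the points themselves are scaled, by the theorem of Barthe~\cite{Bar98} and Forster~\cite{For02}. That version was applied to incidence inequalities by de Borbon and Panov~\cite{dBP} and by Kroeker and Lund~\cite{KL26}. From~\cite{KL26} we also take the device of factoring out a subspace that contains too many points.

Suppose that $\Gamma$ is embedded in $\PP(\CC^D)$, and attach to each point $p$ the orthogonal projection $P_p$ onto it. After scaling, the average of $P_p$ over all points is $I/D$, which has squared norm $1/D$. The average over a line has trace one and rank two, so it has squared norm at least $1/2$. The works above sum this local bound over all lines and compare it with a sum over all pairs of points. That loses too much when few pairs are collinear. We instead regard $p\mapsto P_p-I/D$ as a function of mean zero on $\Gamma$. Averaging over lines retains a fixed fraction of its variance, so $\theta(\Gamma)$ is bounded below, in the manner of a Poincar\'e inequality. Large generalized polygons are excellent expanders, and Theorem~\ref{th:finite} follows.

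For quadrangles in dimension three the bound reads $(s-2)(t-2)\le 3$. This leaves the five quadrangles of Theorem~\ref{th:main}, together with those of orders $(5,3)$ and $(3,5)$, for which it is an equality. For order $(5,3)$, equality forces the four lines through each point into the shape of a regular simplex, and a second trace computation gives a contradiction. For order $(3,5)$ we use the $4\times4$ grids in the quadrangle. Fourier analysis shows that no grid lies in a plane. The embedding is then multilinear, and a character computation shows that it cannot span.

Of the five remaining quadrangles, four have classical embeddings. For $W(3)$, we start from forty lines on the Fermat quartic in characteristic three and transfer them to a complex quartic using the theory of K3 surfaces.

\section{Preliminaries}\label{sec:prelims}

The coordinates of an embedding in characteristic zero generate a field that embeds in $\CC$. We may therefore always take $\KK=\CC$. A generic projection turns an embedding of dimension $d$ into one of any dimension $d'$ with $2\le d'\le d$. For matrices, $\|\cdot\|$ is the Frobenius norm, and $\EE$ denotes a uniform average.

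\subsection{Scaling and a variance bound}

The next lemma is the complex form of the theorem of Barthe and Forster. We include its short proof.
\begin{lemma}[Scaling]\label{le:scaling}
Let $v_1,\dots,v_m\in\CC^D$ be nonzero. Suppose that every subspace $U$ with $0<\dim U<D$ contains $v_i$ for fewer than $m\dim U/D$ indices $i$. Then there is a Hermitian inner product for which the orthogonal projections $P_i$ onto the lines $\CC v_i$ satisfy $\sum_i P_i=(m/D)I$.
\end{lemma}
\begin{proof}
Consider $\Phi(G)=\sum_i\log\|Gv_i\|$ on positive definite matrices of determinant one. Take a sequence of such matrices that leaves every compact set, and write their eigenvalues as $e^{a_1}\geq\dots\geq e^{a_D}$. Then $\sum_j a_j=0$ and $a_1-a_D\to\infty$. Passing to a subsequence, the orthonormal eigenbases converge to $u_1,\dots,u_D$. Let $j(i)$ be the least $j$ with $\langle v_i,u_j\rangle\neq0$, and let $m_j$ count the $i$ with $j(i)\le j$. The hypothesis, applied to the span of $u_{j+1},\dots,u_D$, gives $m_j>jm/D$ for $0<j<D$. Hence
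\[ \Phi(G)\geq\sum_i a_{j(i)}-O(1)=\sum_{j<D}(a_j-a_{j+1})\Big(m_j-\frac{jm}{D}\Big)-O(1)\longrightarrow\infty. \]
So $\Phi$ has a minimizer $G$. By polar decomposition, $G$ minimizes $\Phi$ on all of $SL_D(\CC)$. Replace each $v_i$ by $Gv_i$. Differentiating along $e^{\epsilon H}$ gives $\tr(H\sum_iP_i)=0$ for every traceless Hermitian $H$, so $\sum_iP_i$ is scalar.
\end{proof}

Let $f$ be a function from the points of $\Gamma$ to a Euclidean space, and let $\bar f(L)$ be its average on the line $L$. Then $(Tf)(p)$ is the average of $\bar f(L)$ over the lines through $p$, and $\EE_L\|\bar f(L)\|^2=\EE_p\langle f(p),(Tf)(p)\rangle$. Since $T$ is symmetric and fixes constants, the spectral theorem gives the following.
\begin{lemma}\label{le:variance}
With $\theta=\theta(\Gamma)$, we have
\[ \EE_L\|\bar f(L)\|^2\le\theta\,\EE_p\|f(p)\|^2+(1-\theta)\,\|\EE f\|^2. \]
Equality holds if and only if $T(f-\EE f)=\theta(f-\EE f)$.
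\end{lemma}

\subsection{Generalized polygons}

We use the following standard facts. For the first, see~\cite{FH64} and~\cite[Section~1.7]{VM98}. For the eigenvalue, see~\cite{Tan84} or~\cite[Section~6.5]{BCN89}.
\begin{theorem}\label{th:polygons}
Let $\Gamma$ be a finite thick generalized $n$-gon of order $(s,t)$. Then $n\in\{3,4,6,8\}$, and the following hold, also with $s$ and $t$ interchanged. If $n=3$, then $s=t$. If $n=4$, then $t\le s^2$ and $s+t$ divides $st(s+1)(t+1)$. If $n=6$, then $t\le s^3$. If $n=8$, then $t\le s^2$ and $2st$ is a square. In all cases
\[ \theta(\Gamma)=\frac{s+t+2\sqrt{st}\,\cos(2\pi/n)}{(s+1)(t+1)}. \]
\end{theorem}

\begin{theorem}[{\cite[Chapter~6]{PT09}}]\label{th:small}
There is exactly one generalized quadrangle of each of the orders $(2,2)$, $(2,4)$ and $(3,5)$, and none of order $(3,6)$. Those of order $(3,3)$ are $W(3)$ and its dual $Q(4,3)$.
\end{theorem}

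We denote the quadrangle of order $(3,5)$ by $\Delta$. Its points are the vectors of $\FF_4^3$. Its lines are the cosets of the six one-dimensional subspaces $D_1,\dots,D_6$ spanned by
\[ (1,0,0),\qquad(0,1,0),\qquad(r,r^2,1)\quad(r\in\FF_4). \]
These form a hyperoval, so any three of them are independent. A {\em grid} is a coset of some $D_i+D_j$ with $i\neq j$. It has $16$ points and two classes of four parallel lines, its {\em rows} and {\em columns}. Two concurrent lines lie in exactly one grid. The linear maps preserving the hyperoval induce the alternating group $A_6$ on it, so the automorphisms of $\Delta$ are transitive on grids.

\section{The function of projections}\label{sec:projections}

In this section $\Gamma$ has order $(s,t)$ and is embedded in $\PP(V)$, where $V=\CC^D$ and $D=d+1\geq3$. The points need not satisfy the hypothesis of Lemma~\ref{le:scaling}, so we first pass to a quotient, as in~\cite[Section~2]{KL26}.

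For a subspace $W\ne V$, let $\alpha(W)>0$ be the fraction of the points that lie outside $W$. Fix a subspace $W$ that minimizes $\alpha(W)/\dim(V/W)$, and has the largest dimension among the minimizers. Write $\alpha=\alpha(W)$ and $D'=\dim(V/W)$. Comparison with the zero subspace gives $\alpha/D'\le1/D$.

\begin{lemma}\label{le:global}
There is an inner product on $V/W$ with the following property. Let $f(p)$ be the orthogonal projection onto the image of $p$ when $p$ lies outside $W$, and let $f(p)=0$ otherwise. Then
\[ \EE f=\frac{\alpha}{D'}I,\qquad \EE\|f\|^2=\alpha,\qquad \|\EE f\|^2=\frac{\alpha^2}{D'}\le\frac{\alpha}{D}. \]
\end{lemma}
\begin{proof}
If $W\subsetneq W'\subsetneq V$, the choice of $W$ gives $\alpha(W')>\alpha\dim(V/W')/D'$. So among the points outside $W$, the fraction with image in $W'/W$ is less than $\dim(W'/W)/D'$. Lemma~\ref{le:scaling} now gives the first identity, and the others follow.
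\end{proof}

\begin{lemma}\label{le:local}
Every line $L$ satisfies $\|\bar f(L)\|^2\geq\frac12\tr\bar f(L)$. If $s\geq2$, the inequality is strict when $L$ has exactly one point in $W$.
\end{lemma}
\begin{proof}
If $L$ has two points in $W$, then $\bar f(L)=0$. If it has none, then $\bar f(L)$ is positive semidefinite with trace one and rank at most two, and Cauchy--Schwarz applies to its eigenvalues. If it has exactly one, then its other $s$ points have the same image in $V/W$. In that case $\bar f(L)$ is $\frac{s}{s+1}$ times a projection of rank one, so $\|\bar f(L)\|^2=\frac{s}{s+1}\tr\bar f(L)$.
\end{proof}

\section{Proofs of Theorems~\ref{th:spectral} and~\ref{th:finite}}\label{sec:finite}

\subsection{Proof of Theorem~\ref{th:spectral}}

\begin{repspectral}
If a geometry $\Gamma$ of order $(s,t)$, with $s,t\geq1$, has an embedding of dimension $d\geq 2$ in characteristic zero, then $\theta(\Gamma)\geq (d-1)/(2d)$.
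\end{repspectral}
\begin{proof}
Every point is on the same number of lines, so $\EE_L\tr\bar f(L)=\alpha$. Lemmas~\ref{le:local}, \ref{le:variance} and~\ref{le:global} give
\begin{equation}\label{eq:chain}
\frac\alpha2\le\EE_L\|\bar f(L)\|^2\le\theta\alpha+(1-\theta)\frac{\alpha^2}{D'}\le\theta\alpha+(1-\theta)\frac\alpha D.
\end{equation}
Dividing by $\alpha$ and solving, we get $\theta\geq\frac{D-2}{2(D-1)}=\frac{d-1}{2d}$.
\end{proof}

We will also need the case of equality.
\begin{lemma}\label{le:equality}
Suppose that $s\geq2$ and that equality holds in Theorem~\ref{th:spectral}. Then $V$ has an inner product for which the orthogonal projections $P_p$ onto the points and $\Pi_L$ onto the lines satisfy the following.
\begin{enumerate}
\item For every line $L$, we have $\sum_{p\in L}P_p=\frac{s+1}{2}\Pi_L$.
\item For every point $p$, we have $\sum_{L\ni p}\Pi_L=2(t+1)\big(\theta P_p+\frac{1-\theta}{D}I\big)$.
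\item If every line meets the point sets $X$ and $Y$ equally often, then $\sum_{p\in X}P_p=\sum_{p\in Y}P_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every step in \eqref{eq:chain} is an equality, and $0<\theta<1$. In particular $\Gamma$ is connected. By Lemma~\ref{le:local}, no line has exactly one point in $W$, so by connectivity no point lies in $W$. Thus $\alpha=1$, and the last step of \eqref{eq:chain} gives $D'=D$. So $W=0$ and $f(p)=P_p$. Equality in Cauchy--Schwarz gives $\bar f(L)=\Pi_L/2$, which is Item 1. Equality in Lemma~\ref{le:variance} gives $T(f-I/D)=\theta(f-I/D)$, which is Item 2. In Item 3, the function $1_X-1_Y$ is in the kernel of $T$. It is therefore orthogonal to the constants and to the entries of $f-I/D$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:finite}}

\begin{repfinite}
Let $\Gamma$ be a finite thick generalized $n$-gon of order $(s,t)$ with an embedding in characteristic zero. Then $n\ne 3$, $\min(s,t)\le 9$ and $\max(s,t)\le 64$. In particular, there are finitely many such $\Gamma$. If $n=4$, then $(s,t)$ or $(t,s)$ is one of
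\[ (2,2),\ (2,4),\ (3,3),\ (3,5),\ (3,9),\ (4,4),\ (4,6),\ (4,8),\ (4,11),\ (5,5),\ (5,7). \]
\end{repfinite}
\begin{proof}
Distinct lines have distinct images, so $d\geq2$ and $\theta\geq1/4$. By Theorem~\ref{th:polygons}, this says
\begin{equation}\label{eq:plane}
(s-3)(t-3)\le 8+8\sqrt{st}\,\cos(2\pi/n).
\end{equation}
All the conditions we use are symmetric, so assume $s\le t$. For $s,t\geq4$, the quantity $((s-3)(t-3)-8)/\sqrt{st}$ increases with both variables. Hence once \eqref{eq:plane} fails in this range, it fails for all larger parameters.

For $n=3$, the inequality becomes $(s-1)^2\le0$, which is false.

For $n=4$, it becomes $(s-3)(t-3)\le8$. So $s\le5$, with $t\le11$ if $s=4$ and $t\le7$ if $s=5$. Together with $t\le s^2$ and the divisibility condition, this leaves the listed orders and $(3,6)$. Theorem~\ref{th:small} removes the latter.

For $n=6$, the inequality fails at $(10,10)$ and at $(5,45)$. So $s\le9$, and $t<45$ when $s\geq5$. When $s\le4$ we have $t\le s^3\le64$.

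For $n=8$, it fails at $(12,12)$, $(9,18)$ and $(6,36)$. For $s\in\{9,10,11\}$, the condition that $2st$ is a square forces $t\geq2s$. So $s\le8$, and $t<36$ when $s\geq6$. When $s\le5$ we have $t\le s^2\le25$.

Finally, the number of points of $\Gamma$ is determined by $n$, $s$ and $t$.
\end{proof}

\section{The quadrangles of orders $(5,3)$ and $(3,5)$}\label{sec:boundary}

Both of these quadrangles have $\theta=1/3$, which is exactly the bound of Theorem~\ref{th:spectral} for $d=3$. We show that neither has an embedding of dimension three.

\subsection{Order $(5,3)$}

\begin{lemma}\label{le:53}
The dual of $\Delta$ has no embedding of dimension three over $\CC$.
\end{lemma}
\begin{proof}
Suppose that it has one. Take the inner product of Lemma~\ref{le:equality}, and represent the points by unit vectors. By Item 1, the average of $|\langle p,q\rangle|^2$ over pairs of distinct collinear points is $2/5$.

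The rows and columns of a grid of $\Delta$ are two sets $X,Y$ of four points of the dual quadrangle. Each point of $X$ is collinear with each point of $Y$, and the $16$ joining lines are the only lines that meet $X\cup Y$. By Item 3, we may define
\[ R=\sum_{x\in X}P_x=\sum_{y\in Y}P_y,\qquad A=\|R\|^2=\sum_{x\in X}\sum_{y\in Y}|\langle x,y\rangle|^2. \]
Each collinear pair comes from exactly one grid, so some grid has $A\geq32/5$. Fix this grid, and choose $x\in X$ for which $\rho=\langle Rx,x\rangle$ is at most $A/4$.

Write the points of $Y$ as $y_j=a_jx+\sqrt{\beta_j}\,w_j$ for $1\le j\le4$. Here $w_j$ is a unit vector orthogonal to $x$, and $\beta_j=1-|a_j|^2>0$. Then $\sum_j\beta_j=4-\rho$, so $\rho<4$. Item 2 says that $\sum_jw_jw_j^*=\frac43I$ on $x^\perp$. The Gram matrix of the $w_j$ is therefore $\frac43(I-zz^*)$ for a unit vector $z$ with $|z_j|=1/2$. So $|\langle w_j,w_k\rangle|=1/3$ for $j\neq k$. With respect to $\CC x\oplus x^\perp$, we have
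\[ R=\begin{pmatrix}\rho&v^*\\ v&C\end{pmatrix},\qquad v=\sum_j\overline{a_j}\sqrt{\beta_j}\,w_j,\qquad C=\sum_j\beta_jw_jw_j^*. \]
Put $\sigma=\sum_j\big(\beta_j-\frac{4-\rho}{4}\big)^2$. Then
\[ A=\rho^2+2\|v\|^2+\|C\|^2,\qquad \|C\|^2=\frac89\sum_j\beta_j^2+\frac19\Big(\sum_j\beta_j\Big)^2=\frac{(4-\rho)^2}{3}+\frac89\sigma. \]

We bound $\|v\|^2$ in two ways. First,
\[ \|v\|^2\le\frac43\sum_j\beta_j(1-\beta_j)=\frac{\rho(4-\rho)}{3}-\frac43\sigma, \]
which gives
\begin{equation}\label{eq:first}
A\le\frac{2\rho^2+16}{3}-\frac{16}{9}\sigma.
\end{equation}
Second, $R-P_x$ is positive semidefinite, because $x\in X$. Hence $\rho\geq1$ and $\|v\|^2\le(\rho-1)\lambda_{\max}(C)$. The three eigenvalues of $C$ have mean $(4-\rho)/3$, and their squared deviations from the mean sum to $8\sigma/9$. So $\lambda_{\max}(C)\le(4-\rho)/3+\sqrt{16\sigma/27}$, which gives
\begin{equation}\label{eq:second}
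A\le\frac{2\rho^2+2\rho+8}{3}+\frac89\sigma+2(\rho-1)\sqrt{\frac{16\sigma}{27}}.
\end{equation}

Let $u=\max(\rho,8/5)$, so that $A\geq4u$ and $8/5\le u<4$. Both bounds remain true with $u$ in place of $\rho$. From \eqref{eq:first} we get $0\le\sigma\le\frac38(2-u)(4-u)$. Thus $u\le2$ and $\sigma\le9/25$, and so $\sqrt{16\sigma/27}\le7/15$. Now \eqref{eq:second} gives
\[ 0\le A-4u\le\frac{(u-1)(10u-26)}{15}+\frac{8}{25}. \]
The first term on the right is convex in $u$, and equals $-2/5$ at both $u=8/5$ and $u=2$. The right side is therefore negative, a contradiction.
\end{proof}

\subsection{Order $(3,5)$}

\begin{lemma}\label{le:noplane}
In an embedding of $\Delta$ of dimension three over $\CC$, no grid lies in a plane.
\end{lemma}
\begin{proof}
Write the points of $\Delta$ as $(x,y,h)$. By transitivity, suppose that the grid $h=0$ lies in a plane $\pi$.

No other point lies in $\pi$. Indeed, if one does, then so do the four lines through it with directions $(r,r^2,1)$, since each meets the grid. Following such lines from layer $h\ne0$ to another nonzero layer $h+\delta$ and back shifts $(x,y)$ by an arbitrary element of $\{\delta(r,r^2):r\in\FF_4\}$. The subgroups for the two possible values of $\delta$ generate $\FF_4^2$. So all points would lie in $\pi$.

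Take $\pi$ to be the plane at infinity. For $h\neq0$, let $z_h(x,y)\in\CC^3$ be the position of $(x,y,h)$. The row $x=a$ and the column $y=b$ of the grid are given by linear functionals $\xi_a$ and $\psi_b$ on $\CC^3$. These eight functionals are pairwise non-proportional. A point common to two rows lies on no column, because the $16$ points of the grid are distinct, and the same holds with rows and columns interchanged. For $v\in\CC^3$, let $\Xi v$ and $\Psi v$ be the functions $a\mapsto\xi_a(v)$ and $b\mapsto\psi_b(v)$ on $\FF_4$. Products of such functions are taken pointwise.

\medskip\noindent{\bf Fourier relations.}
Let $\chi_\lambda(a)=(-1)^{\operatorname{Tr}(\lambda a)}$, and expand
\[ z_h(x,y)=\sum_{\lambda,\mu\in\FF_4}Z_h(\lambda,\mu)\chi_\lambda(x)\chi_\mu(y). \]
The three points $z_h(a+hr,b+hr^2)$, for $h\neq0$, lie on a line whose point at infinity is $(a,b,0)$. So their values under $\xi_a$ and under $\psi_b$ do not depend on $h$. Note that
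\[ \chi_\lambda(hr)\chi_\mu(hr^2)=\chi_\tau(r),\qquad\text{where }\tau=\lambda h+\mu^2h^2. \]
Comparing Fourier coefficients in $(b,r)$ shows that $\chi_\lambda\,\Xi Z_h(\lambda,\mu)$ depends only on $(\mu,\tau)$. Comparing them in $(a,r)$ shows that $\chi_\mu\,\Psi Z_h(\lambda,\mu)$ depends only on $(\lambda,\tau)$.

From now on $\lambda,\mu\in\FF_4^*$. Put $m=\mu/\lambda$ and
\[ X=Z_{\lambda\mu}(\lambda,0),\qquad Y=Z_{\lambda\mu}(0,\mu),\qquad O=Z_{\lambda\mu}(\lambda,\mu),\qquad S=Z_h(\lambda,\mu), \]
where $h$ is either of the two nonzero elements other than $\lambda\mu$. As $(\lambda,\mu)$ varies, these are all the nonconstant Fourier coefficients, so they do not all vanish. We have $\tau=0$ for $O$, and $\tau=m$ for $X$, $Y$ and $S$. Hence
\begin{align}
&\chi_\lambda\,\Xi X\ \text{ and }\ \chi_\mu\,\Psi Y\ \text{ depend only on }m,\label{eq:XY}\\
&\chi_\lambda\,\Xi O\ \text{ depends only on }\mu,\qquad \chi_\mu\,\Psi O\ \text{ depends only on }\lambda,\label{eq:O}\\
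&\Xi Y=\chi_\lambda\,\Xi S,\qquad \Psi X=\chi_\mu\,\Psi S.\label{eq:S}
\end{align}

Suppose that three vectors $v_\lambda$ satisfy $\chi_\lambda\,\Xi v_\lambda=g$ for all $\lambda\in\FF_4^*$. If $\sum_ac_a\xi_a=0$, then the function $cg$ is orthogonal to all nontrivial characters, so it is constant. This has the following consequences.
\begin{itemize}
\item If no three rows are concurrent, rescale the $\xi_a$ so that $\sum_a\xi_a=0$. Then $\Xi$ is an isomorphism onto the functions with sum zero, and $\Xi e_\lambda=\chi_\lambda$ defines a basis $(e_\lambda)$ of $\CC^3$. Here $g$ is a constant, and $v_\lambda=g\,e_\lambda$.
\item If three rows meet at the point $[v]$, take $c$ to be supported on exactly those rows. Then $cg=0$, so each $v_\lambda$ lies in $\CC v$.
\end{itemize}
The same applies to the columns. If no three of them are concurrent, we obtain a basis $(e'_\mu)$ with $\Psi e'_\mu=\chi_\mu$.

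\medskip\noindent{\bf Case 1:} {\em no three rows and no three columns are concurrent.}
By \eqref{eq:O}, we have $O=o_\mu e_\lambda$ and $O\in\CC e'_\mu$ for all $\lambda$, so $O=0$. By \eqref{eq:XY}, we have $X=\alpha_me_\lambda$ and $Y=\beta_me'_\mu$ for scalars $\alpha_m,\beta_m$. By \eqref{eq:S}, the vectors $X,Y,S$ vanish together. So we may fix $m$ with $\alpha_m\beta_m\neq0$.

The functions $\Xi S$ and $\Psi S$ have sum zero. Thus \eqref{eq:S} shows that $e'_{m\lambda}$ has no $e_\lambda$-component and that $e_\lambda$ has no $e'_{m\lambda}$-component. The matrix expressing $(e'_{m\lambda})$ in terms of $(e_\lambda)$ therefore has zero diagonal, and so does its inverse. By the cofactor formula, its $(i,j)$ and $(j,i)$ entries have product zero whenever $i\ne j$. Being invertible, it is supported on a $3$-cycle. That is,
\[ e'_{m\lambda}=\kappa_\lambda e_{\varepsilon\lambda} \]
for nonzero scalars $\kappa_\lambda$ and some $\varepsilon\in\FF_4\setminus\FF_2$. Using $1+\varepsilon=\varepsilon^2$, the two equations in \eqref{eq:S} become
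\[ S=\beta_m\kappa_\lambda\,e_{\varepsilon^2\lambda},\qquad S=\alpha_m\frac{\kappa_{\varepsilon\lambda}}{\kappa_{\varepsilon^2\lambda}}\,e_{\varepsilon^2\lambda}. \]
It follows that $\kappa_{\varepsilon\lambda}^2=(\beta_m/\alpha_m)\kappa_1\kappa_\varepsilon\kappa_{\varepsilon^2}$ for every $\lambda$, so the $\kappa_\lambda$ agree up to sign. Since $\psi_0(e'_\mu)=1$, the vector $(\psi_0(e_\lambda))_\lambda$ is proportional to a vector of signs. But the four vectors $(\xi_a(e_\lambda))_\lambda=(\chi_\lambda(a))_\lambda$ are all the vectors of three signs with product one. So $\psi_0$ is proportional to some $\xi_a$, a contradiction.

\medskip
In the remaining cases we may assume, interchanging $x$ and $y$ if necessary, that three rows meet at $[v]$. Then $X,O\in\CC v$, the kernel of $\Xi$ lies in $\CC v$, and the function $\Psi v$ has no zeros. The three functions $\chi_\mu\Psi v$ are linearly independent, so \eqref{eq:O} gives $O=0$.

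\medskip\noindent{\bf Case 2:} {\em three columns are also concurrent.}
Let $\sum_bc_b\psi_b=0$ be the relation supported on these columns. By \eqref{eq:S},
\[ \sum_bc_b\psi_b(X)=0\qquad\text{and}\qquad\sum_bc_b\chi_\mu(b)\psi_b(X)=0. \]
On the three columns, $\chi_\mu$ takes one of its values exactly once. So $\psi_b(X)=0$ for some $b$, and hence $X=0$. Symmetrically, $Y=0$. Then $\Xi S=\Psi S=0$, so $S=0$. All the nonconstant coefficients vanish, a contradiction.

\medskip\noindent{\bf Case 3:} {\em no three columns are concurrent.}
Here $Y=\beta_me'_\mu$. Suppose that every $\beta_m$ is zero. Then $\Xi S=0$, so both $S$ and $X$ lie in $\CC v$. The equation $\Psi X=\chi_\mu\Psi S$ forces $X=S=0$, again a contradiction.

So fix $m$ with $\beta_m\ne0$, and consider the three pairs $(\lambda,\mu)$ with $\mu=m\lambda$. As in Case 1, $X$ has no $e'_\mu$-component. Choose $\nu$ such that $v$ has a nonzero $e'_\nu$-component. For $\mu=\nu$ we get $X=0$, then $S=0$, and then $\Xi e'_\nu=0$. So $\ker\Xi=\CC v=\CC e'_\nu$. Now take $\mu\ne\nu$. Since $X\in\CC e'_\nu$, equation \eqref{eq:S} gives $S\in\CC e'_{\mu+\nu}$. Moreover $\Xi S=\beta_m\chi_\lambda\Xi e'_\mu\ne0$. The image of $\Xi$ is thus spanned by $\Xi e'_\mu$ and $\chi_\lambda\Xi e'_\mu$. Choosing $a\ne a'$ with $\chi_\lambda(a)=\chi_\lambda(a')$, we find that $\xi_a$ and $\xi_{a'}$ are proportional. This contradiction completes the proof.
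\end{proof}

\begin{lemma}\label{le:35}
The quadrangle $\Delta$ has no embedding of dimension three over $\CC$.
\end{lemma}
\begin{proof}
Suppose that it has one. Two coplanar rows would put their whole grid in a plane. So by Lemma~\ref{le:noplane}, the rows of each grid are pairwise skew, and so are the columns. The columns match the points of two rows by a projectivity, namely the perspectivity defined by the planes through a third row. Also, a nonzero translation of a line of $\Delta$ is a double transposition of four points, and so is induced by a projectivity. Hence there are maps $x_i:D_i\to\CC^2\setminus\{0\}$ such that, for every $c\in\FF_4^3$, the map from $u\in D_i$ to the embedded point $c+u$ is projectively equivalent to $u\mapsto[x_i(u)]$.

We claim that for each $k\le5$ and each $c$, there is a linear map $\Phi:(\CC^2)^{\otimes k}\to\CC^4$ such that
\begin{equation}\label{eq:multi}
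\Phi\big(x_1(u_1)\otimes\dots\otimes x_k(u_k)\big)\ \text{ represents the point }\ c+u_1+\dots+u_k
\end{equation}
for all $u_i\in D_i$. The case $k=1$ was just proved. For $k>1$ and $w\in D_k$, let $\Phi_w$ be the map given by induction for $k-1$ and the base point $c+w$. Fix a nonzero $w_1\in D_k$. Write $x(u)$ for the tensor attached to $u=(u_1,\dots,u_{k-1})$. By collinearity,
\[ \Phi_wx(u)=\alpha_w(u)\,\Phi_0x(u)+\beta_w(u)\,\Phi_{w_1}x(u). \]
Let one coordinate $u_i$ vary and fix the others. The three maps restrict to injective linear maps $\phi_w,\phi_0,\phi_{w_1}$ on $\CC^2$. The images of the last two are skew lines, so $\phi_w=\phi_0B+\phi_{w_1}B'$ for unique $2\times2$ matrices $B,B'$. All four vectors $x_i(u_i)$ are eigenvectors of $B$ and of $B'$, so these matrices are scalar. Thus $\alpha_w$ and $\beta_w$ do not depend on $u$. The map $w\mapsto[\alpha_w:\beta_w]$ parametrizes a line with direction $D_k$. So there is $g\in GL_2(\CC)$ for which $(\alpha_w,\beta_w)$ is proportional to $gx_k(w)$ for all $w$. Setting
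\[ \Phi(\zeta\otimes y)=(gy)_1\Phi_0\zeta+(gy)_2\Phi_{w_1}\zeta \]
proves the claim. A linear map of $\CC^2$ with four distinct eigenlines is scalar, so \eqref{eq:multi} determines $\Phi$ up to a nonzero scalar.

Take $k=5$ and $c=0$. The summation map $D_1\times\dots\times D_5\to\FF_4^3$ is onto, so $\Phi$ has rank four, and the kernel $K$ of the summation map has order $16$. For $u\in D_i$, choose $g_{i,u}\in GL_2(\CC)$ inducing translation by $u$ on the four points $[x_i(\cdot)]$. When $u\neq0$, this matrix is not scalar but its square is, so its trace is zero. For $u\in K$, put $g_u=g_{1,u_1}\otimes\dots\otimes g_{5,u_5}$. Then $\Phi g_u$ also satisfies \eqref{eq:multi}, so we can rescale $g_u$ to get $\Phi g_u=\Phi$. The matrices $g_ug_{u'}$ and $g_{u+u'}$ are proportional, and composing with $\Phi$ shows that they are equal. So $u\mapsto g_u$ is a representation of $K$ of dimension $32$ whose character vanishes away from the identity. Its average $E$ is a projection of rank $32/16=2$. But $\Phi=\Phi E$, which contradicts $\Phi$ having rank four.
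\end{proof}

\section{Embeddings of the quadrangles of order $(3,3)$}\label{sec:existence}

The following embedding is classical. It is given by the Steiner primes of the Burkhardt quartic; see also~\cite{TVM01}.
\begin{lemma}\label{le:Q43}
The quadrangle $Q(4,3)$ has an embedding of dimension four over $\CC$.
\end{lemma}
\begin{proof}
Let $\omega$ be a primitive cube root of unity. In $\CC^6/\langle(1,\dots,1)\rangle$, take the $30$ points $p_{ab}=[e_a-\omega e_b]$ and the $10$ points $q_{abc}=[e_a+e_b+e_c]$, with distinct indices. These points are distinct and span the space. For each of the $40$ cyclically ordered triples $(abc)$, the points $p_{ab},p_{bc},p_{ca},q_{abc}$ lie on the line formed by the vectors supported on $\{a,b,c\}$ with $\omega^2x_a+\omega x_b+x_c=0$. This line contains no other $p_{ij}$, so the $40$ lines are distinct.

To identify the geometry, send $p_{ab}$ to $(e_a-e_b,1)$ and $q_{abc}$ to $(e_a+e_b+e_c,0)$ in
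\[ \big(\{x\in\FF_3^6:\textstyle\sum_ix_i=0\}/\langle(1,\dots,1)\rangle\big)\oplus\FF_3. \]
The images are the $40$ singular points of the nondegenerate form $\sum_ix_i^2+z^2$. Our quadruples go to its $40$ singular lines.
\end{proof}

For $W(3)$ we use the lattice method for lines on quartics, as in~\cite{DIS17}. Degtyarev~\cite{Deg22} has studied generalized quadrangles as configurations of lines on quartics, and we claim no novelty for the surface constructed below. We need three published results. For an even nondegenerate lattice $M$, write $A_M=M^*/M$ for its discriminant group and $q_M$ for its discriminant form.
\begin{enumerate}
\item[(K1)] The Fermat quartic over $\overline{\FF}_3$ has N\'eron--Severi lattice of rank $22$ and discriminant $-9$; see~\cite{KS14}.
\item[(K2)] (Nikulin~\cite[Theorem~1.10.1]{Nik80}.) Let $q$ be a nondegenerate quadratic form on a finite abelian group $A$. An even lattice of signature $(t_+,t_-)$ with discriminant form $q$ exists if and only if three conditions hold. The signature of $q$ is $t_+-t_-$ modulo $8$. The group $A$ can be generated by $t_++t_-$ elements. Finally, a local condition holds at each prime $p$ for which the $p$-part of $A$ needs exactly $t_++t_-$ generators. This condition depends only on the $p$-part of $q$ and on $(-1)^{t_-}|A|$ modulo squares of $p$-adic units.
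\item[(K3)] Every primitive sublattice of signature $(1,15)$ in the even unimodular lattice of signature $(3,19)$ is the N\'eron--Severi lattice of a complex K3 surface. A class $h$ with $h^2=4$ can be made nef by an isometry of that lattice. It is then very ample, provided that no class $e$ has $(e^2,e\cdot h)$ equal to $(-2,0)$, $(0,1)$ or $(0,2)$. See~\cite{SD74,Huy16}.
\end{enumerate}

\begin{lemma}\label{le:W3}
The quadrangle $W(3)$ has an embedding of dimension three over $\CC$.
\end{lemma}
\begin{proof}
The smooth quartic
\[ X_0:\quad x_0x_1^3-x_0^3x_1+x_2x_3^3-x_2^3x_3=0 \]
over $\overline{\FF}_3$ is a Hermitian surface, so it is projectively equivalent to the Fermat quartic. It contains the $40$ totally isotropic $\FF_3$-lines of the standard symplectic form, which are the lines of $W(3)$. The four of them through an $\FF_3$-point form a plane section. Let $h$ be the class of a plane section, and let $M$ be the primitive closure in $\NS(X_0)$ of the span of the $40$ lines. Since $h\in M$, the Hodge index theorem shows that $M$ is nondegenerate. The Gram matrix of the lines is $B-2I$, where $B$ is the adjacency matrix of the collinearity graph of $Q(4,3)$. The eigenvalues of $B$ are $12$, $2$ and $-4$, with multiplicities $1$, $24$ and $15$. So $M$ has signature $(1,15)$.

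We first bound the $3$-part of $A_M$. The points of $Q(4,3)$ are the vectors $x\in\FF_3^5$ with exactly three nonzero coordinates, taken up to sign. Modulo $3$, the $(x,y)$ entry of $B-2I$ is $1-(x\cdot y)^2$. This is the Gram matrix of the pairs $(1,xx^{\mathsf T})$ for the nondegenerate form $cc'-\tr(QQ')$ on the $16$-dimensional space of pairs $(c,Q)$ with $Q$ symmetric. Suppose that $c=x^{\mathsf T}Qx$ for all these $x$. Changing signs shows that $Q$ is diagonal, and comparing triples then shows that $Q$ is scalar and $c=0$. So the pairs span a hyperplane, and their Gram matrix has rank at least $14$. Hence the $3$-part of $A_M$ is generated by at most two elements.

Let $M'$ be the orthogonal complement of $M$ in $\NS(X_0)$. It has signature $(0,6)$. By (K1), the $p$-parts of $q_{M'}$ and $-q_M$ agree for every $p\neq3$. Also, $|A_M||A_{M'}|$ is $9$ times a square, so $|A_{M'}|/|A_M|$ is an even power of $3$. We now check (K2) for the form $-q_M$ and the signature $(2,4)$. The signature of $-q_M$ is $14\equiv-2\pmod 8$, as required. At each $p\ne3$, the bound on the number of generators and the local condition are the same as for $M'$, so they hold. At $p=3$ fewer than six generators are needed, so there is no local condition. We obtain an even lattice of signature $(2,4)$ with discriminant form $-q_M$. Gluing it to $M$ embeds $M$ primitively in the even unimodular lattice of signature $(3,19)$.

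None of the classes excluded in (K3) lies in $M$, because none exists on $X_0$. Indeed, by Riemann--Roch, a nonzero class with $e^2\geq-2$ is effective up to sign, and so has nonzero degree. An effective divisor of degree one or two is a line, a conic or a sum of two lines, and each of these has negative square.

By (K3), there is a smooth complex quartic $X$ with $\NS(X)=M$ and plane class $h$. Each of our $40$ classes has square $-2$ and degree one, so it is the class of a line on $X$. For each point of $W(3)$, the four corresponding lines sum to $h$, and so form a plane section. Different points give different sections. Send each point of $W(3)$ to its plane, viewed as a point of the dual space. Each line of $W(3)$ then goes into the pencil of planes through the corresponding line of $X$, and these pencils are distinct. Two lines with intersection number zero are skew, and so are their pencils. Hence the image spans the dual space.
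\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\begin{repmain}
A finite thick generalized quadrangle of order $(s,t)$ has an embedding of dimension at least three over some field of characteristic zero if and only if $s+t\le 6$. The quadrangles that embed are therefore $W(2)$, $Q(5,2)$, $H(3,4)$, $W(3)$ and $Q(4,3)$.
\end{repmain}
\begin{proof}
By Theorems~\ref{th:polygons} and~\ref{th:small}, the thick quadrangles with $s+t\le6$ are the five listed. Example~\ref{ex:cubic} and Lemmas~\ref{le:Q43} and~\ref{le:W3} embed them.

Conversely, suppose that $\Gamma$ has such an embedding. We may assume that it is complex and of dimension exactly three. Theorems~\ref{th:spectral} and~\ref{th:polygons} give
\[ \frac{s+t}{(s+1)(t+1)}\geq\frac13,\qquad\text{that is,}\qquad(s-2)(t-2)\le3. \]
If one parameter is $2$, then the other is at most $4$. Otherwise one parameter is $3$ and the other is at most $5$. The divisibility condition excludes $(3,4)$ and $(4,3)$. By Theorem~\ref{th:small}, the only quadrangles left with $s+t\geq7$ are $\Delta$ and its dual, and Lemmas~\ref{le:35} and~\ref{le:53} exclude them.
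\end{proof}

\begin{thebibliography}{BDWY13}

\bibitem[Bar98]{Bar98} F. Barthe. On a reverse form of the Brascamp--Lieb inequality. {\em Invent. Math.}, 134, 1998.

\bibitem[BCN89]{BCN89} A. E. Brouwer, A. M. Cohen, and A. Neumaier. {\em Distance-Regular Graphs}. Springer, 1989.

\bibitem[BDSW19]{BDSW19} A. Basit, Z. Dvir, S. Saraf, and C. Wolf. On the number of ordinary lines determined by sets in complex space. {\em Discrete Comput. Geom.}, 61, 2019.

\bibitem[BDWY13]{BDWY13} B. Barak, Z. Dvir, A. Wigderson, and A. Yehudayoff. Fractional Sylvester--Gallai theorems. {\em Proc. Natl. Acad. Sci. USA}, 110, 2013.

\bibitem[BL74]{BL74} F. Buekenhout and C. Lef\`evre. Generalized quadrangles in projective spaces. {\em Arch. Math.}, 25, 1974.

\bibitem[dBP]{dBP} M. de Borbon and D. Panov. The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections. Preprint.

\bibitem[Deg22]{Deg22} A. Degtyarev. Lines in supersingular quartics. {\em J. Math. Soc. Japan}, 74, 2022.

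\bibitem[DIS17]{DIS17} A. Degtyarev, I. Itenberg, and A. S. Sert\"oz. Lines on quartic surfaces. {\em Math. Ann.}, 368, 2017.

\bibitem[DSW14]{DSW14} Z. Dvir, S. Saraf, and A. Wigderson. Improved rank bounds for design matrices and a new proof of Kelly's theorem. {\em Forum Math. Sigma}, 2, 2014.

\bibitem[FH64]{FH64} W. Feit and G. Higman. The nonexistence of certain generalized polygons. {\em J. Algebra}, 1, 1964.

\bibitem[For02]{For02} J. Forster. A linear lower bound on the unbounded error probabilistic communication complexity. {\em J. Comput. System Sci.}, 65, 2002.

\bibitem[Huy16]{Huy16} D. Huybrechts. {\em Lectures on K3 Surfaces}. Cambridge University Press, 2016.

\bibitem[KL26]{KL26} M. E. Kroeker and B. Lund. Ordinary lines, point degrees, and matroid density. arXiv:2610.21415, 2026.

\bibitem[KS14]{KS14} S. Kond\=o and I. Shimada. The automorphism group of a supersingular K3 surface with Artin invariant 1 in characteristic 3. {\em Int. Math. Res. Not.}, 2014.

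\bibitem[Lan03]{Lan03} A. Langer. Logarithmic orbifold Euler numbers of surfaces with applications. {\em Proc. London Math. Soc.}, 86, 2003.

\bibitem[MSV19]{MSV19} M. Mirzaei, A. Suk, and J. Verstra\"ete. Constructions of point-line arrangements in the plane with large girth. arXiv:1911.11713, 2019.

\bibitem[Nik80]{Nik80} V. V. Nikulin. Integral symmetric bilinear forms and some of their applications. {\em Math. USSR Izv.}, 14, 1980.

\bibitem[PT09]{PT09} S. E. Payne and J. A. Thas. {\em Finite Generalized Quadrangles}. European Mathematical Society, second edition, 2009.

\bibitem[SD74]{SD74} B. Saint-Donat. Projective models of K-3 surfaces. {\em Amer. J. Math.}, 96, 1974.

\bibitem[Sol06]{Sol06} J. Solymosi. Dense arrangements are locally very dense. I. {\em SIAM J. Discrete Math.}, 20, 2006.

\bibitem[SVM99]{SVM99} A. Steinbach and H. Van Maldeghem. Generalized quadrangles weakly embedded of degree $>2$ in projective space. {\em Forum Math.}, 11, 1999.

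\bibitem[SVM00]{SVM00} A. Steinbach and H. Van Maldeghem. Generalized quadrangles weakly embedded of degree 2 in projective space. {\em Pacific J. Math.}, 193, 2000.

\bibitem[Tan84]{Tan84} R. M. Tanner. Explicit concentrators from generalized $N$-gons. {\em SIAM J. Algebraic Discrete Methods}, 5, 1984.

\bibitem[TVM99]{TVM99} J. A. Thas and H. Van Maldeghem. Lax embeddings of polar spaces in finite projective spaces. {\em Forum Math.}, 11, 1999.

\bibitem[TVM01]{TVM01} J. A. Thas and H. Van Maldeghem. Lax embeddings of generalized quadrangles in finite projective spaces. {\em Proc. London Math. Soc.}, 82, 2001.

\bibitem[TVM06]{TVM06} J. A. Thas and H. Van Maldeghem. Embeddings of small generalized polygons. {\em Finite Fields Appl.}, 12, 2006.

\bibitem[VM98]{VM98} H. Van Maldeghem. {\em Generalized Polygons}. Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
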